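\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TT}{\mathcal T}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\ep}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of contraction in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The Teichm\"uller metric is not negatively curved, but geodesics that stay
in a compact part of moduli space behave as though it were. The basic
result of this kind is Minsky's theorem \cite{Mi2} that closest-point
projection to such a geodesic is strongly contracting. This paper gives a
short proof.

Let $S$ be a surface of finite type, with Teichm\"uller space $\TT(S)$ and
Teichm\"uller distance $d$. For a geodesic segment, ray or line $L$, write
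$$\pi_L(\sigma)=\{x\in L: d(\sigma,x)=d(\sigma,L)\}.$$
Call a point of $\TT(S)$ \emph{$\ep$-thick} if all essential,
non-peripheral simple closed curves have extremal length at least $\ep$
there, and call $L$ $\ep$-thick if all its points are. We prove directly
that a detour through such a geodesic costs a bounded amount:

\medskip\noindent
{\bf Theorem \ref{distance}} (Distance formula)
{\em There is $b=b(\ep,\chi(S))$ such that, if $L$ is $\ep$-thick,
$x\in\pi_L(\sigma)$, $y\in\pi_L(\tau)$ and $d(x,y)\ge b$, then
$$d(\sigma,\tau)\ge d(\sigma,x)+d(x,y)+d(y,\tau)-b.$$}

\noindent
Minsky's ``Quasi-map'' and ``Contraction at a distance'' theorems are
immediate, the second for balls that reach all the way to $L$:

\medskip\noindent
{\bf Theorem \ref{contraction}} (Contraction)
{\em If $L$ is $\ep$-thick, then for every $\sigma\in\TT(S)$,
$$\diam\pi_L(\sigma)\le b
\qquad\text{and}\qquad
\diam\pi_L\big(\{\tau:d(\sigma,\tau)\le d(\sigma,L)\}\big)\le 2b.$$}

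As in \cite{Mi2}, the heart of the matter is that a foliation which grows
along a long thick geodesic must intersect, by a definite amount, one which
shrinks. Minsky obtains this from a limit of longer and longer geodesics,
using the fact, which he takes from Masur's work, that the foliation of a
thick ray is complete. He then locates the projection by comparing a
min-max problem with a max-min problem. Lenzhen, Rafi and Tao
\cite[Theorem 4.6]{LRT} sketch an alternative proof, based on short
markings and on estimates for extremal length in the thick-thin
decomposition. Rafi \cite{R} proves a related theorem on thin triangles by
means of subsurface projections.

We need none of these tools. Our argument is a pigeonhole principle. The
two foliations fall short of the fastest possible rates of growth and decay
by a bounded \emph{total} amount, so during some unit of time they hardly
fall short at all. Only the vertical and horizontal foliations of the
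geodesic achieve those rates exactly, and these two intersect. Compactness
is used only on geodesic segments of length one, and the topology of leaves
never enters.

Several ingredients are old, and we reprove them. Lemma \ref{inequality}
is from \cite{Mi1}, and the idea of playing it against a lower bound for
intersection number is from \cite{Mi2}; Miyachi \cite{Miy} develops this
link between distance and intersection much further. Lemma \ref{fastest}
is the uniqueness of the extremal foliation in Kerckhoff's distance formula
\cite{K}. Part (a) of Lemma \ref{alternatives} is a form of the extremal
length estimate in \cite{Mi2}. The monotonicity of normalized extremal
length along a ray is familiar, and its limit is computed by Walsh
\cite{W}. The steps I have not seen elsewhere are part (b) of Lemma
\ref{alternatives}, its use in Lemma \ref{crossing}, and the direct passage
from there to the distance formula.

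In section \ref{applications} we recover two more results of \cite{Mi2}:
the description of $\pi_L$ by a max-min problem, and the bound on
projections of cusps. (We follow the statements of the 1994 preprint. The
journal version also has a converse to the contraction theorem, which we do
not treat.)

\section{Preliminaries}

Assume that $\TT(S)$ has positive dimension. Let $\MF(S)$ be the space of
measured foliations; below, a ``foliation'' is a non-zero element of it.
For a simple closed curve $\gamma$, the extremal length $E_\sigma(\gamma)$
is the supremum, over conformal metrics on $\sigma$, of the squared length
of the homotopy class divided by the area. We use the following classical
facts.

\medskip\noindent
{\em Extremal length and intersection number} \cite{FLP,K,Bo}.
Weighted simple closed curves are dense in $\MF(S)$, and the
projectivization of $\MF(S)$ is compact. Both the intersection number
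$i(\alpha,\beta)$ and
$$\|\alpha\|_\sigma=E_\sigma(\alpha)^{1/2}$$
extend to foliations. They are continuous in all variables and homogeneous
of degree one in each foliation, and $\|\alpha\|_\sigma>0$. Quasiconformal
distortion gives
\begin{equation}\label{lipschitz}
\|\alpha\|_\tau\le e^{d(\sigma,\tau)}\|\alpha\|_\sigma.
\end{equation}

\noindent
{\em Geodesics} \cite{Ga,K}.
A holomorphic quadratic differential $\Phi$ of area one on $\sigma$
determines a unit speed geodesic line $L$ with $L(0)=\sigma$. Its
horizontal and vertical foliations satisfy
\begin{equation}\label{rates}
\|\Phi_h\|_{L(t)}=e^{-t},\qquad \|\Phi_v\|_{L(t)}=e^{t}.
\end{equation}
The foliations and the point $L(t)$ depend continuously on
$(\sigma,\Phi)$. Moving the origin along $L$ rescales the two foliations,
and reversing $L$ exchanges them. Two distinct points lie on exactly one
such line, and every length-minimizing path is contained in one.

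\medskip\noindent
{\em Realization} \cite{HM,K,Ga}.
Given $\sigma$, every foliation $\alpha$ is the horizontal foliation of a
holomorphic quadratic differential on $\sigma$, whose area is
$E_\sigma(\alpha)$.

\medskip\noindent
{\em Binding} \cite{GM}.
If $\Phi$ has area one, then $i(\Phi_h,\Phi_v)=1$, and
$i(\alpha,\Phi_h)+i(\alpha,\Phi_v)>0$ for every foliation $\alpha$.

\medskip\noindent
{\em Compactness} \cite{Mu,Be}.
The mapping class group acts cocompactly on the set of $\ep$-thick points.

\medskip

Two short lemmas complete the background.

\begin{lemma}[Length bounds intersection]\label{inequality}
For all $\sigma,\alpha,\beta$ we have
$i(\alpha,\beta)\le\|\alpha\|_\sigma\|\beta\|_\sigma$.
\end{lemma}

\begin{proof}[Proof of \ref{inequality}]
Realize $\alpha$ by a quadratic differential on $\sigma$. In its flat
metric, which has area $\|\alpha\|_\sigma^2$, every curve homotopic to a
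simple closed curve $\beta$ has length at least $i(\alpha,\beta)$. For such
$\beta$ the inequality thus follows from the definition of
$E_\sigma(\beta)$. It extends by homogeneity and continuity.
\end{proof}

\begin{lemma}[Fastest growth]\label{fastest}
If $\sigma\ne\tau$ and
$\|\alpha\|_\tau=e^{d(\sigma,\tau)}\|\alpha\|_\sigma$, then $\alpha$ is a
multiple of the vertical foliation of the geodesic from $\sigma$ to $\tau$.
\end{lemma}

\begin{proof}[Proof of \ref{fastest}]
By realization there is a line $L$ with $L(0)=\sigma$ whose vertical
foliation is a multiple of $\alpha$. Then
$\|\alpha\|_{L(-1)}=e^{-1}\|\alpha\|_\sigma$, so \eqref{lipschitz} gives
$d(L(-1),\tau)\ge 1+d(\sigma,\tau)$. Hence $L(-1),\sigma,\tau$ lie in this
order on one geodesic, which must be $L$.
\end{proof}

\section{Projecting to a thick geodesic}

\begin{theorem}[Distance formula]\label{distance}
There is $b=b(\ep,\chi(S))$ such that, if $L$ is an $\ep$-thick geodesic,
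$x\in\pi_L(\sigma)$, $y\in\pi_L(\tau)$ and $d(x,y)\ge b$, then
$$d(\sigma,\tau)\ge d(\sigma,x)+d(x,y)+d(y,\tau)-b.$$
\end{theorem}

\begin{proof}[Proof of \ref{distance}]
Let $t\mapsto L(t)$, $t\in\mathbb R$, be a unit speed parametrization of
the line containing $L$. For foliations $\alpha$ and $\beta$, put
$$\ell_t(\alpha)=\log\|\alpha\|_{L(t)},\qquad
w(t)=2t-\ell_t(\alpha)+\ell_t(\beta).$$
By \eqref{lipschitz}, $\ell_t(\alpha)$ and $\ell_t(\beta)$ are
$1$-Lipschitz in $t$, so $w$ is non-decreasing. Its increments measure how
far $\alpha$ and $\beta$ fall short of growing and shrinking, respectively,
at full speed.

\begin{lemma}[Two alternatives]\label{alternatives}
There is $k=k(\ep,\chi(S))\ge1$ such that, whenever the point $L(t)$ is
$\ep$-thick, the following hold for all foliations $\alpha,\beta$.
\begin{enumerate}
\item[\rm(a)] Either $\ell_{t+r}(\alpha)>\ell_t(\alpha)+r-k$ for all
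$r\ge0$, or $\ell_{t-r}(\alpha)>\ell_t(\alpha)+r-k$ for all $r\ge0$.
\item[\rm(b)] Either $w(t+1)-w(t)>e^{-k}$, or
$\log i(\alpha,\beta)>\ell_t(\alpha)+\ell_t(\beta)-k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{alternatives}]
After translating and scaling, we may assume that $t=0$ and
$\|\alpha\|_{L(0)}=\|\beta\|_{L(0)}=1$. Let $\Phi$ be the differential of
area one on $L(0)$ that determines the line. The quadruples
$(L(0),\Phi,\alpha,\beta)$ so normalized, with $L(0)$ $\ep$-thick, form a
space on which the mapping class group acts cocompactly. On it we have two
continuous invariant functions,
$$F=\max\{i(\alpha,\Phi_h),\ i(\alpha,\Phi_v)\},\qquad
G=\max\{w(1)-w(0),\ i(\alpha,\beta)\}.$$
Binding says that $F>0$. Also $G>0$. Indeed, if $w(1)=w(0)$, then
$\ell_1(\alpha)=1$ and $\ell_1(\beta)=-1$. Lemma \ref{fastest}, applied in
each direction, then gives $\alpha=\Phi_v$ and $\beta=\Phi_h$, so that
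$i(\alpha,\beta)=1$.

Hence $F,G>e^{-k}$ for some $k\ge1$. This $k$ depends only on $\ep$ and the
topological type of $S$, and there are finitely many types for each value
of $\chi(S)$. The bound on $G$ is (b). The bound on $F$ gives (a), because
Lemma \ref{inequality} and \eqref{rates} imply
\[
\|\alpha\|_{L(r)}\ge e^r\, i(\alpha,\Phi_h),\qquad
\|\alpha\|_{L(-r)}\ge e^r\, i(\alpha,\Phi_v).\qedhere
\]
\end{proof}

Fix an integer $N\ge 2ke^k$ and set $b=N+2k$. Note that $b\ge5k$.

\begin{lemma}[Growth forces intersection]\label{crossing}
Suppose that $L([s,u])$ is $\ep$-thick, that $u-s\ge N$, and that
$$\ell_{s-k}(\alpha)\le\ell_s(\alpha),\qquad
\ell_{u+k}(\beta)\le\ell_u(\beta).$$
Then
$$\log i(\alpha,\beta)\ge\ell_s(\alpha)+(u-s)+\ell_u(\beta)-3k.$$
\end{lemma}

\begin{proof}[Proof of \ref{crossing}]
Taking $r=k$ in (a), we see that the hypotheses exclude the second
alternative for $\alpha$ at $s$, and the first for $\beta$ at $u$. So for
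$t\in[s,u]$,
\begin{equation}\label{growth}
\ell_t(\alpha)\ge\ell_s(\alpha)+(t-s)-k,\qquad
\ell_t(\beta)\ge\ell_u(\beta)+(u-t)-k.
\end{equation}
The first of these at $t=u$ and the second at $t=s$ add up to
$w(u)-w(s)\le2k$. Since $w$ is non-decreasing, one of the $N$ times
$t=s,s+1,\dots,s+N-1$ satisfies
$$w(t+1)-w(t)\le 2k/N\le e^{-k}.$$
At that time (b) gives
$\log i(\alpha,\beta)>\ell_t(\alpha)+\ell_t(\beta)-k$. Now substitute
\eqref{growth}.
\end{proof}

Call $\alpha$ \emph{extremal for $\sigma$ at $t$} if $\|\alpha\|_\sigma=1$
and $\ell_t(\alpha)=d(\sigma,L(t))$. Such a foliation exists by
\eqref{rates}: take the vertical foliation of a geodesic starting at
$\sigma$ and passing through $L(t)$. If $L(t)$ belongs to $L$ and
$L(p)\in\pi_L(\sigma)$, then by \eqref{lipschitz} it satisfies
\begin{equation}\label{extremal}
\ell_p(\alpha)\le d(\sigma,L)\le\ell_t(\alpha).
\end{equation}

To finish, orient the line so that $x=L(p)$ and $y=L(q)$ with $q-p\ge b$.
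Put $s=p+k$ and $u=q-k$. Choose $\alpha$ extremal for $\sigma$ at $s$, and
$\beta$ extremal for $\tau$ at $u$. By \eqref{extremal}, Lemma
\ref{crossing} applies and yields
$$\log i(\alpha,\beta)\ge d(\sigma,L)+(q-p)+d(\tau,L)-5k.$$
On the other hand, Lemma \ref{inequality} and \eqref{lipschitz} give
$$i(\alpha,\beta)\le\|\alpha\|_\sigma\|\beta\|_\sigma\le e^{d(\sigma,\tau)}.$$
Since $5k\le b$, the theorem follows.
\end{proof}

\begin{theorem}[Contraction]\label{contraction}
If $L$ is an $\ep$-thick geodesic, then for every $\sigma\in\TT(S)$,
$$\diam\pi_L(\sigma)\le b
\qquad\text{and}\qquad
\diam\pi_L\big(\{\tau:d(\sigma,\tau)\le d(\sigma,L)\}\big)\le 2b.$$
\end{theorem}

\begin{proof}[Proof of \ref{contraction}]
Let $x\in\pi_L(\sigma)$ and $y\in\pi_L(\tau)$. If $d(x,y)>b$, Theorem
\ref{distance} gives $d(\sigma,\tau)>d(\sigma,L)$. So
$d(\sigma,\tau)\le d(\sigma,L)$ implies $d(x,y)\le b$. The first bound is
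the case $\tau=\sigma$, and the second follows from the triangle inequality.
\end{proof}

\section{Applications}\label{applications}

The proof of contraction is complete. We now read off two further theorems
of \cite{Mi2} from Lemma \ref{crossing}. Throughout, $L$ is $\ep$-thick and
is parametrized by a closed interval $J$.

Maximizing $\inf_{x\in L}E_x(\alpha)/E_\sigma(\alpha)$ over foliations
$\alpha$ amounts to finding
$$M=\sup_{\|\alpha\|_\sigma=1}\ \inf_{t\in J}\ \ell_t(\alpha).$$
A \emph{solution} is a pair $(\alpha,t)$ with $\|\alpha\|_\sigma=1$, $t\in J$
and $\ell_t(\alpha)=\inf_{s\in J}\ell_s(\alpha)=M$.

\begin{theorem}[Max-min description]\label{maxmin}
Solutions exist. There is $b'=b'(\ep,\chi(S))$ such that $|t-p|\le b'$ for
every solution $(\alpha,t)$ and every $L(p)\in\pi_L(\sigma)$.
\end{theorem}

\begin{proof}[Proof of \ref{maxmin}]
Put $D=d(\sigma,L)$. We first show that $M\ge D-C$ for some
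$C=C(\ep,\chi(S))\ge b$. Let $\alpha$ be extremal for $\sigma$ at $p$. If
$\ell_t(\alpha)\ge D-b$ throughout $J$, we are done. Otherwise, reversing
$L$ if necessary, $\ell_a(\alpha)<D-b$ for some $a<p$ in $J$. We may take
$a$ to minimize $\ell_t(\alpha)$ on $[a,p]$, and the Lipschitz bound forces
$p-a>b$. Put $s=a+k$ and $u=p-k$, and let $\beta$ be extremal for $\sigma$
at $u$. The Lipschitz bound also gives $\ell_s(\alpha)+(u-s)\ge D-k$. Hence
Lemmas \ref{inequality} and \ref{crossing} yield
$$0\ge\log i(\alpha,\beta)\ge (D-k)+D-3k,$$
so $D\le2k$. By compactness there is a simple closed curve $\gamma$ with
$\|\gamma\|_{L(p)}\le A=A(\ep,\chi(S))$. Then
$\|\gamma\|_\sigma\le Ae^{2k}$, while $\|\gamma\|_{L(t)}\ge\sqrt\ep$ on
$J$. Thus $M\ge D-4k-\log(A/\sqrt\ep)$, and the claim follows.

Now let $(\alpha,t)$ be a solution with $|p-t|>k$, say $p>t+k$. Since
$\ell_t(\alpha)\le\ell_{t+k}(\alpha)$, the first alternative of Lemma
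\ref{alternatives}(a) holds at $t+k$. Therefore
$$D\ge\ell_p(\alpha)\ge M+(p-t)-2k,$$
and we may take $b'=C+2k$.

For existence, note that $\inf_{t\in J}\ell_t(\alpha)$ is upper
semicontinuous on the compact set $\{\|\alpha\|_\sigma=1\}$, so it attains
its supremum $M>-\infty$ at some $\alpha$. Suppose that
$J\supset[a,\infty)$. The second alternative of (a) cannot hold at every
$t\ge a$, since it gives $\ell_t(\alpha)<\ell_a(\alpha)-(t-a)+k$. So the
first holds somewhere, and $\ell_t(\alpha)\to\infty$ as $t\to\infty$. The
other end is symmetric. Hence $\ell_t(\alpha)$ attains its infimum on $J$.
\end{proof}

\begin{theorem}[Projections of cusps]\label{cusp}
For every essential, non-peripheral simple closed curve $\gamma$ and every
$\delta>0$,
$$\diam\pi_L\big(\{\sigma:E_\sigma(\gamma)\le\delta\}\big)
\le 2b+\max\{0,\log(\delta/\ep)\}.$$
\end{theorem}

\begin{proof}[Proof of \ref{cusp}]
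Let $\sigma,\tau$ lie in this set, with $L(p)\in\pi_L(\sigma)$,
$L(q)\in\pi_L(\tau)$ and $p\le q$. Let $a$ minimize $\ell_t(\gamma)$ on
$[p,q]$. If $q-a\ge b$, apply Lemma \ref{crossing} on $[a+k,q-k]$ to
$\gamma$ and a foliation $\beta$ extremal for $\tau$ at $q-k$. Together
with Lemma \ref{inequality} at $\tau$, this gives
$$\tfrac12\log\delta\ge\log i(\gamma,\beta)\ge\tfrac12\log\ep+(q-a)-5k.$$
In either case $q-a\le b+\frac12\max\{0,\log(\delta/\ep)\}$. By symmetry
the same bound holds for $a-p$.
\end{proof}

\begin{thebibliography}{LRT}

\bibitem[Be]{Be} L. Bers.
A remark on Mumford's compactness theorem.
{\it Israel J. Math.} {\bf 12} (1972), 400--407.

\bibitem[Bo]{Bo} F. Bonahon.
Bouts des vari\'et\'es hyperboliques de dimension 3.
{\it Ann. of Math.} {\bf 124} (1986), 71--158.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru.
{\it Travaux de Thurston sur les surfaces}.
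Ast\'erisque {\bf 66--67}, 1979.

\bibitem[Ga]{Ga} F. Gardiner.
{\it Teichm\"uller Theory and Quadratic Differentials}.
Wiley-Interscience, 1987.

\bibitem[GM]{GM} F. Gardiner and H. Masur.
Extremal length geometry of Teichm\"uller space.
{\it Complex Variables Theory Appl.} {\bf 16} (1991), 209--237.

\bibitem[HM]{HM} J. Hubbard and H. Masur.
Quadratic differentials and foliations.
{\it Acta Math.} {\bf 142} (1979), 221--274.

\bibitem[K]{K} S. Kerckhoff.
The asymptotic geometry of Teichm\"uller space.
{\it Topology} {\bf 19} (1980), 23--41.

\bibitem[LRT]{LRT} A. Lenzhen, K. Rafi and J. Tao.
Bounded combinatorics and the Lipschitz metric on Teichm\"uller space.
{\it Geom. Dedicata} {\bf 159} (2012), 353--371; arXiv:1011.6078.

\bibitem[Mi1]{Mi1} Y. Minsky.
Teichm\"uller geodesics and ends of hyperbolic 3-manifolds.
{\it Topology} {\bf 32} (1993), 625--647.

\bibitem[Mi2]{Mi2} Y. Minsky.
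Quasi-projections in Teichm\"uller space.
arXiv:math/9409232 (1994);
{\it J. Reine Angew. Math.} {\bf 473} (1996), 121--136.

\bibitem[Miy]{Miy} H. Miyachi.
Unification of extremal length geometry on Teichm\"uller space via
intersection number. arXiv:1210.3431.

\bibitem[Mu]{Mu} D. Mumford.
A remark on Mahler's compactness theorem.
{\it Proc. Amer. Math. Soc.} {\bf 28} (1971), 289--294.

\bibitem[R]{R} K. Rafi.
Hyperbolicity in Teichm\"uller space.
{\it Geom. Topol.} {\bf 18} (2014), 3025--3053.

\bibitem[W]{W} C. Walsh.
The asymptotic geometry of the Teichm\"uller metric. arXiv:1210.5565.

\end{thebibliography}
\end{document}
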